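\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{\large\bfseries A $q$-Analogue and Higher-Weight Extensions of Sun's Congruence\\ for Reciprocal Central Binomial Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu recently confirmed Z.-W. Sun's conjecture that, for primes $p>5$,
\[
\sum_{k=1}^{p-1}\frac1{k^4\binom{2k}k}\equiv\frac{H_{p-1}}{p^3}-\frac7{45}pB_{p-5}\pmod{p^2}.
\]
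We show that this is the case $m=1$, $n=p$, $q\to1$ of an explicit congruence modulo the square of the cyclotomic polynomial $\Phi_n(q)$, valid for all integers $m\ge1$ and $n\ge2$. It compares a $q$-analogue of the sum, truncated at $mn$, with the same sum in base $q^{n^2}$, truncated at $m$. We derive it from an exact identity that covers all powers of $\Phi_n(q)$ and all even weights. At $q=1$ we extend Sun's congruence to every even weight and every length divisible by $p$, with an explicit Bernoulli term. We also answer a question of Tauraso in weight two. The tools are a $q$-WZ pair, divisibility in power series rings, and finite Fourier expansions.
\end{abstract}

\section{Introduction}

We write $H_n^{(r)}=\sum_{0<k\le n}k^{-r}$ and $H_n=H_n^{(1)}$, and we denote the Bernoulli numbers by $B_0,B_1,\dots$. When a prime $p$ is fixed, a congruence $a\equiv b\pmod M$ between rational numbers means that $a-b\in M\Z_p$.

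The series $\sum_{k\ge1}k^{-2}\binom{2k}k^{-1}=\zeta(2)/3$, familiar from Ap\'ery's work, has a finite counterpart due to Tauraso \cite{Ta1}: for primes $p>5$,
\begin{equation}\label{eq:tauraso}
\sum_{k=1}^{p-1}\frac1{k^2\binom{2k}k}\equiv-\frac16H^{(2)}_{p-1}\pmod{p^3}.
\end{equation}
For the series $\sum_{k\ge1}k^{-4}\binom{2k}k^{-1}=17\zeta(4)/36$ of \cite[p.~89]{Comtet}, Z.-W. Sun \cite[Conjecture~1.1]{ZW} predicted that
\begin{equation}\label{eq:sun}
\sum_{k=1}^{p-1}\frac1{k^4\binom{2k}k}\equiv\frac{H_{p-1}}{p^3}-\frac7{45}pB_{p-5}\pmod{p^2}\qquad(p>5).
\end{equation}
Kh.~and T.~Hessami Pilehrood \cite{HP2} established this modulo $p$, and Hu \cite{Hu} proved it in full. Once the term $k=p$ is included, \eqref{eq:sun} takes the equivalent form (Lemma~\ref{lem:equiv})
\begin{equation}\label{eq:sun2}
\sum_{k=1}^{p}\frac1{k^4\binom{2k}k}\equiv\frac1{2p^4}+\frac{11}{36}H^{(4)}_{p-1}\pmod{p^2}.
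\end{equation}

Our main result lifts \eqref{eq:sun2} to rational functions of $q$, with $p$ replaced by any integer $n\ge2$ and the length by any multiple of $n$. Put $(a)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $(a,b,\dots)_k=(a)_k(b)_k\cdots$. Set
\[
C_k(q)=q^{k^2}\frac{(q)_k^2}{(q)_{2k}},\qquad u_k=u_k(q)=\frac{q^k}{(1-q^k)^2},\qquad \lambda_k=u_k+6u_k^2,
\]
\[
A_N(q)=\sum_{k=1}^N\frac{1+2q^k}{(1-q^k)^2}\,C_k(q),\qquad
S_N(q)=\sum_{k=1}^N\frac{(1+2q^k)(23q^{2k}+50q^k-1)}{(1-q^k)^4}\,C_k(q).
\]
The sum $A_N$ comes from \cite{HP1}. As $q\to1$, we have $(1-q)^4S_N(q)\to216\sum_{k\le N}k^{-4}\binom{2k}k^{-1}$. The numerator in $S_N$ is chosen so that, for $|q|<1$,
\begin{equation}\label{eq:modular}
S_\infty(q)=\frac{2E_4(q)+15E_2(q)^2-17}{240},
\end{equation}
where $E_2=1-24\sum_{k\ge1}u_k$ and $E_4=1+240\sum_{k\ge1}\lambda_k$ are the Eisenstein series.

Let $\Phi_n(q)$ be the $n$th cyclotomic polynomial. Two rational functions are congruent modulo $\Phi_n(q)^r$ if this power divides the reduced numerator of their difference. Let
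\[
\OO_n=\varprojlim_r\Q[q]/(\Phi_n(q)^r),\qquad \theta=-\log q^n=\sum_{j\ge1}\frac{(1-q^n)^j}j\in\OO_n.
\]

\begin{theorem}\label{thm:main}
For integers $m\ge1$ and $n\ge2$, define $R_{m,n}(q)$ by
\begin{equation}\label{eq:defR}
S_{mn}(q)=n^4S_m(q^{n^2})+\frac{17(n^4-1)}{240}\bigl(1-C_m(q^{n^2})\bigr)+C_m(q^{n^2})R_{m,n}(q).
\end{equation}
\textup{(i)} Modulo $\Phi_n(q)^2$,
\begin{equation}\label{eq:main}
R_{m,n}(q)\equiv22m\left(\sum_{k=1}^{n-1}\lambda_k-\frac{n^4-1}{120}\right)-\frac{12m(1-q^n)}n\sum_{k=1}^{n-1}k(n-k)\lambda_k.
\end{equation}
\textup{(ii)} $R_{m,n}(q)$ is always divisible by $\Phi_n(q)$ and never by $\Phi_n(q)^2$.

\noindent\textup{(iii)} There are $c_1,c_2,\ldots\in\OO_n$, independent of $m$, such that $R_{m,n}(q)=\sum_{i\ge1}c_i(m\theta)^i$. In particular, for every $r\ge1$,
\[
\sum_{m=1}^r(-1)^m\binom rmR_{m,n}(q)\equiv0\pmod{\Phi_n(q)^r}.
\]
\end{theorem}

For $m=1$, $n=p>5$ and $q\to1$, part (i) becomes \eqref{eq:sun2}, so it contains Hu's theorem. We know of no earlier $q$-analogue of \eqref{eq:sun}. The change of base $q\mapsto q^{n^2}$ is the one that occurs in Straub's congruences for $q$-binomial coefficients and $q$-Ap\'ery numbers \cite{Straub}.

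At $q=1$ we obtain an explicit congruence in every even weight. Put
\[
P_k(x)=\prod_{j=1}^k\Bigl(1-\frac{x^2}{j^2}\Bigr),\qquad
U_N(x)=\sum_{k=1}^N\frac{P_{k-1}(x)}{k^2(k^2-x^2)\binom{2k}k}.
\]
The coefficient $[x^{2r-4}]U_N(x)$ is a sum of weight $2r$. For $r=2$ it is $\sum_{k\le N}k^{-4}\binom{2k}k^{-1}$, and for $r=3$ it is $\sum_{k\le N}\bigl(k^{-6}-k^{-4}H^{(2)}_{k-1}\bigr)\binom{2k}k^{-1}$.

\begin{theorem}\label{thm:weights}
Let $m\ge1$ and $r\ge2$ be integers, and let $p\ge2r+3$ be a prime. Then
\[
[x^{2r-4}]\,\frac{\binom{2m}m}{P_m(x/p)}\left(U_{mp}(x)-\frac{U_m(x/p)}{p^4}\right)\equiv\kappa_r\,mp\,\frac{B_{p-2r-1}}{2r+1}\pmod{mp^2},
\]
where $\kappa_r=(1-4^{-r})\bigl(2r+\frac34(1-9^{-r})\bigr)-2$. In particular, for $p>5$,
\[
\binom{2m}m\left(\sum_{k=1}^{mp}\frac1{k^4\binom{2k}k}-\frac1{p^4}\sum_{k=1}^m\frac1{k^4\binom{2k}k}\right)\equiv\frac{22}{45}\,mpB_{p-5}\pmod{mp^2}.
\]
\end{theorem}

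Here $m$ may be divisible by any power of $p$, and Sun's congruence is the case $m=1$, $r=2$.

Both theorems come from a sum with two parameters $y,z$. Put $\alpha=y+y^{-1}-2$, $\beta=z+z^{-1}-2$ and $\nu=\beta-\alpha$, and define
\begin{gather*}
t_k=q^{k^2}\frac{(qyz,\,qy/z,\,qz/y,\,q/(yz))_k}{(q)_{2k}\,(qz,\,q/z)_k},\qquad
f(X)=\frac{(1+2X)(1-X)^2+(\beta X-\alpha)X^2}{\prod_{\pm,\pm}(1-Xy^{\pm1}z^{\pm1})},\\
F_N=\sum_{k=1}^Nf(q^k)\,t_k .
\end{gather*}
Both $t_k$ and $F_N$ expand as power series in $\alpha,\beta$ over $\Q(q)$. For fixed $n$, a star denotes the substitution $(q,y,z)\mapsto(q^{n^2},y^n,z^n)$. Let $\rho\in\Q[[\alpha,\beta]]$ be the square root of $\alpha^*\beta/(\alpha\beta^*)$ with constant term $1$.

\begin{theorem}\label{thm:exact}
Let $n\ge2$. There is a series $D(w)\in\OO_n[[w,\alpha,\beta]]$ such that, for all $m\ge0$,
\begin{equation}\label{eq:exact}
1+\nu F_{mn}=\rho\,(1+\nu^*F_m^*)+\nu\,t_m^*\,D(m\theta).
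\end{equation}
\end{theorem}

The terms of degree $r-1$ in $F_{mn}$ are sums of weight $2r$, with poles of order up to $2r$ at the roots of $\Phi_n(q)$. The series $D$ has no such poles and does not depend on $m$. Formula \eqref{eq:D} computes $D$, and hence the $c_i$, to any precision, but we do not claim closed forms for the higher coefficients.

Tauraso \cite[Section~1]{Ta2} asked for a $q$-analogue of \eqref{eq:tauraso}. The case $m=1$, $n=p$ of the next statement provides one.

\begin{corollary}\label{cor:two}
For $m\ge1$ and $n\ge2$ we have, modulo $\Phi_n(q)^3$,
\begin{multline*}
A_{mn}(q)\equiv n^2A_m(q^{n^2})-\frac{n^2-1}{24}\bigl(1-C_m(q^{n^2})\bigr)\\
+C_m(q^{n^2})\left(2\sum_{k=1}^{mn}u_k(q)-2n^2\sum_{k=1}^mu_k(q^{n^2})-\frac{(n^2-1)(7n^2+17)}{5760}(1-q^{mn})^2\right).
\end{multline*}
\end{corollary}

The auxiliary results are in Section~2. Theorem~\ref{thm:exact} is proved in Section~3 by specializing the parameters so that the sums terminate; this device is the creative microscoping of Guo and Zudilin \cite{GZ1,GZ2}. Theorem~\ref{thm:main} and Corollary~\ref{cor:two} follow in Section~4, and Theorem~\ref{thm:weights} in Section~5.

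\section{Preliminaries}

\subsection{Harmonic numbers modulo prime powers}

Let $p>5$ be a prime, and put $Z_r=B_{p-2r-1}/(2r+1)$ for $1\le r\le(p-3)/2$. We use the classical congruences (see \cite[Section~5]{ZH})
\begin{gather}
H_{p-1}\equiv0\pmod{p^2},\qquad H^{(3)}_{p-1}\equiv-\tfrac65p^2B_{p-5}\pmod{p^3},\label{eq:H1}\\
H^{(2r)}_{p-1}\equiv2rpZ_r\pmod{p^2},\qquad H^{(2r+1)}_{p-1}\equiv0\pmod p,\label{eq:H2}
\end{gather}
and $H^{(2r+1)}_{(p-1)/2}\equiv(2-2^{2r+1})Z_r\pmod p$. The last two give
\begin{equation}\label{eq:alt}
\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j^{2r+1}}=H^{(2r+1)}_{p-1}-4^{-r}H^{(2r+1)}_{(p-1)/2}\equiv2(1-4^{-r})Z_r\pmod p.
\end{equation}

\begin{lemma}\label{lem:equiv}
The congruences \eqref{eq:sun} and \eqref{eq:sun2} are equivalent.
\end{lemma}

\begin{proof}
Since $\prod_{j<p}(1-p/j)=1$, we have $\frac12\binom{2p}p=\prod_{j<p}\frac{1+p/j}{1-p/j}$. By \eqref{eq:H1} and \eqref{eq:H2}, the $p$-adic logarithm of this product is $2pH_{p-1}-\frac45p^5B_{p-5}$ modulo $p^6$, and it is divisible by $p^3$. Hence
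\[
\frac1{p^4\binom{2p}p}\equiv\frac1{2p^4}-\frac{H_{p-1}}{p^3}+\frac25pB_{p-5}\pmod{p^2}.
\]
Finally, $\frac{11}{36}H^{(4)}_{p-1}\equiv\frac{11}{45}pB_{p-5}\pmod{p^2}$ and $\frac{11}{45}-\frac25=-\frac7{45}$.
\end{proof}

\begin{lemma}\label{lem:product}
For $N=mp$ with $m\ge1$, we have in $\Z_p[x]$
\[
\frac{\binom{2m}m}{\binom{2N}N}\,\frac{P_N(x)}{P_m(x/p)}\equiv1-2N\sum_{r=1}^{(p-3)/2}Z_rx^{2r}\pmod{(Np,\,x^{p-1})}.
\]
\end{lemma}

\begin{proof}
Let $k$ run over the integers in $[1,N]$ prime to $p$. The left side equals $\prod_k(1+N/k)^{-1}(1-x^2/k^2)$. Pairing $k$ with $N-k$ gives $\sum_k1/k\in N\Z_p$, so $\prod_k(1+N/k)\equiv1\pmod{N^2}$. For $1\le r\le(p-3)/2$,
\[
\sum_kk^{-2r}=\sum_{l\ge0}\binom{-2r}lH^{(2r+l)}_{p-1}\,p^l\sum_{i=0}^{m-1}i^l\equiv mH^{(2r)}_{p-1}\equiv2rNZ_r\pmod{Np}.
\]
Here we used \eqref{eq:H2} and the fact that $\sum_{i<m}i^l$ lies in $m\Z_p$ for $l=1,2$ and in $(m/p)\Z_p$ for every $l$. Newton's identities complete the proof.
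\end{proof}

\subsection{Finite-sum identities}

The next lemma is a case of Markov's transformation of a ${}_3\phi_2$ series (see \cite{KS}); a related $q$-WZ argument appears in \cite{HP1}. For $i\ge1$ and $j\ge0$, put
\[
a_j(z)=z^{-j}\frac{(qyz,\,qz/y)_j}{(qz)_j},\qquad
G_{i,j}(z)=\frac{q^{i(j+1)}a_{i-1}(z)\,a_j(1/z)}{(1-zq^i)\,(q)_{i+j}}.
\]

\begin{lemma}\label{lem:WZ}
For every $N\ge0$,
\begin{equation}\label{eq:WZ}
F_N=\sum_{i=1}^NG_{i,0}(z)+\sum_{j=1}^NG_{j,N}(1/z).
\end{equation}
If $yz=q^{-M}$ with $1\le M\le N$, then, as rational functions of $q$ and $z$,
\begin{equation}\label{eq:term}
1+\nu F_N=(-1)^Mq^{-\binom M2}z^{-M}\,\frac{1-z}{1-1/y}.
\end{equation}
\end{lemma}

\begin{proof}
Give the lattice step $(i-1,j)\to(i,j)$ the weight $G_{i,j}(z)$, and the step $(i,j-1)\to(i,j)$ the weight $G_{j,i}(1/z)$. With $X=q^i$ and $Y=q^j$, direct substitution shows that each of the two paths from $(i-1,j-1)$ to $(i,j)$ has total weight
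\[
\frac{q^{ij}a_{i-1}(z)\,a_{j-1}(1/z)}{(1-zX)(1-Y/z)\,(q)_{i+j}}\Bigl(1-XY+XY\bigl(zX+Y/z-y-1/y\bigr)\Bigr).
\]
So the weight of a path depends only on its endpoints. For $i=j=k$ the displayed expression is $f(q^k)t_k$. Comparing a staircase from $(0,0)$ to $(N,N)$ with the path through $(N,0)$ gives \eqref{eq:WZ}.

Since $\nu=z^{-1}(1-yz)(1-z/y)$, we have
\begin{equation}\label{eq:edge}
\nu\,G_{i,0}(z)=\frac{(yz,\,z/y)_i}{(q,\,qz)_i}\Bigl(\frac qz\Bigr)^i.
\end{equation}
If $yz=q^{-M}$, then $a_N(z)=0$ and the second sum in \eqref{eq:WZ} vanishes. The $q$-Chu--Vandermonde formula \cite[(II.7)]{GR},
\[
\sum_{i=0}^M\frac{(q^{-M},b)_i}{(q,c)_i}\Bigl(\frac{cq^M}b\Bigr)^i=\frac{(c/b)_M}{(c)_M},
\]
gives $1+\nu F_N=(qy)_M/(qz)_M$. Now use $(qy)_M=(-1)^Mq^{-\binom M2}z^{-M}(z)_M$.
\end{proof}

Put $\gamma_\pm=yz^{\pm1}+(yz^{\pm1})^{-1}-2$. Then
\begin{gather}
\gamma_++\gamma_-=2\alpha+2\beta+\alpha\beta,\qquad\gamma_+\gamma_-=\nu^2,\label{eq:gamma}\\
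t_k=C_k(q)\prod_{j=1}^k\frac{(1-\gamma_+u_j)(1-\gamma_-u_j)}{1-\beta u_j},\qquad
f(q^k)=\frac{(2+q^{-k})u_k+(\beta q^k-\alpha)u_k^2}{(1-\gamma_+u_k)(1-\gamma_-u_k)}.\label{eq:tf}
\end{gather}
On the line $(\alpha,\beta)=(-\eps,2\eps)$ we find
\[
f(q^k)=(2+q^{-k})u_k+(2q^k+5+2q^{-k})u_k^2\,\eps+O(\eps^2),
\]
and therefore
\begin{equation}\label{eq:line}
t_k=C_k(q)+O(\eps^2),\qquad F_N=A_N+\frac{S_N+A_N}{24}\,\eps+O(\eps^2).
\end{equation}

This also explains \eqref{eq:modular}. For $|q|<1$ and $y,z$ near $1$, let $N\to\infty$ in \eqref{eq:WZ}. By \eqref{eq:edge} and the $q$-Gauss sum \cite[(II.8)]{GR}, $1+\nu F_\infty=\prod_k(1-\alpha u_k)/(1-\beta u_k)$. Then \eqref{eq:line} gives $S_\infty=12\sum u_k^2+36(\sum u_k)^2-\sum u_k$, which is \eqref{eq:modular}.

\subsection{Sums over roots of unity}

In this subsection $q=\zeta$ is a primitive $n$th root of unity, $n\ge2$, and unmarked sums run from $1$ to $n-1$. Put
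\[
\mu=\frac{n^2-1}{12},\qquad s_k=\frac{1+\zeta^k}{2(1-\zeta^k)},\qquad\omega_k=k(n-k),
\]
\[
h_r=\sum u_k^r,\qquad b_r=\frac2n\sum ks_ku_k^r,\qquad\xi=\frac1n\sum\omega_k\lambda_k,\qquad
V^{(r)}_k=\frac12\Bigl(\sum_{0<j<k}u_j^r-\sum_{k<j<n}u_j^r\Bigr).
\]
Under $k\mapsto n-k$, the sequences $u,\omega$ are even and $s,V^{(r)}$ are odd. Also $s_k^2=u_k+\frac14$.

\begin{lemma}\label{lem:roots}
We have $h_1=-\mu$, $h_2=\mu(\mu+1)/5$ and $\sum\lambda_k=(n^4-1)/120$. Moreover,
\begin{align}
\sum\bigl(V_k^{(1)}\bigr)^2&=\frac\xi2-\frac{n^4-1}{480},\label{eq:J}\\
\sum_k\Bigl(\frac12-s_k\Bigr)\sum_{1\le i\le j\le k}u_iu_j&=-\frac{b_1+15b_2}4+\frac\xi8+\frac{n\mu(7\mu+2)}{80}.\label{eq:triple}
\end{align}
\end{lemma}

\begin{proof}
Write $\widehat c_k=\sum_jc_j\zeta^{jk}$ and $\delta_k=\frac12-\frac kn$, so that $b_r=-2\sum\delta su^r$. For $0<k<n$ we have
\[
\frac1{1-\zeta^ke^t}=-\sum_{j=0}^{n-1}\zeta^{jk}\frac{e^{jt}}{e^{nt}-1}.
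\]
Expand the right side in Bernoulli polynomials and compare the coefficients of $t^0,\dots,t^4$. This gives
\begin{equation}\label{eq:fourier}
s=\widehat\delta,\quad u=\frac{\widehat\omega}{2n},\quad su=-\frac{\widehat{\delta\omega}}6,\quad
\lambda=-\frac{\widehat{\omega^2}}{4n},\quad 10s(u+12u^2)=\widehat{\delta\omega^2}+\frac{n^2}3\widehat{\delta\omega}.
\end{equation}
Thus $u^r=\widehat c$, with $c=\omega/(2n)$ for $r=1$ and $c=-(\omega^2+2\omega)/(24n)$ for $r=2$. Summing geometric progressions yields
\[
h_r=-\sum c_j,\qquad V^{(r)}=-\widehat{cs}.
\]
Since $\sum\omega=(n^3-n)/6$ and $\sum\omega^2=(n^5-n)/30$, the first three formulas follow.

Let $M_r=\sum\delta\omega^rs$. The identity $\sum c\,\widehat d=\sum\widehat c\,d$ and \eqref{eq:fourier} give
\[
M_1=3b_1,\qquad M_2=-(n^2+5)b_1-60b_2,\qquad\sum\omega^2u=-2n\xi.
\]
For odd sequences $c,d$, Parseval's identity reads $\sum\widehat c\,\widehat d=-n\sum cd$. Hence
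\begin{gather*}
\sum sV^{(1)}=\frac{M_1}2,\qquad\sum suV^{(1)}=-\frac{M_2}{12},\qquad\sum sV^{(2)}=-\frac{M_2+2M_1}{24},\\
\sum\bigl(V^{(1)}\bigr)^2=-\frac1{4n}\sum\omega^2\Bigl(u+\frac14\Bigr).
\end{gather*}
The last equation gives \eqref{eq:J}. The inner sum in \eqref{eq:triple} is
\[
\frac12\Bigl(V_k^{(1)}+\frac{u_k+h_1}2\Bigr)^2+\frac12\Bigl(V_k^{(2)}+\frac{u_k^2+h_2}2\Bigr).
\]
By parity, the left side of \eqref{eq:triple} therefore equals
\[
-\frac12\sum s\Bigl((u+h_1)V^{(1)}+V^{(2)}\Bigr)+\frac14\sum\Bigl(\bigl(V^{(1)}\bigr)^2+\frac{(u+h_1)^2}4+\frac{u^2+h_2}2\Bigr).
\]
By the values found above, the first sum is $(b_1+15b_2)/2$ and the second is $\xi/2+n\mu(7\mu+2)/20$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Fix a primitive $n$th root of unity $\zeta$ and let $\K=\Q(\zeta)$. We identify $\OO_n$ with $\K[[\theta]]$ through $q=\zeta e^{-\theta/n}$, and we write $y=e^\sigma$, $z=e^\tau$. For $N=mn$, put
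\[
\Delta_m=F_N-\rho\frac{\nu^*}\nu F_m^*-\frac{\rho-1}\nu .
\]
Both $\nu^*/\nu$ and $(\rho-1)/\nu$ belong to $\Q[[\alpha,\beta]]$, because their numerators vanish for $\alpha=\beta$. Identity \eqref{eq:exact} says that $\Delta_m/t_m^*=D(m\theta)$.

\subsection{Cancellation of the poles}

We first show that
\begin{equation}\label{eq:integral}
\Delta_m/t_m^*\in\K[[\theta,\sigma,\tau]]\qquad(m\ge0).
\end{equation}
Let $a$ be a monomial in $y^{\pm1},z^{\pm1}$. In $\K[[\theta,\sigma,\tau]]$, the element $1-aq^k$ is a unit if $n\nmid k$, while $1-aq^{jn}$ and $1-a^nq^{jn^2}$ are unit multiples of $j\theta-\log a$. Let
\[
\Omega=\theta^{2m}\prod_{j=1}^m(j^2\theta^2-\tau^2).
\]
Then $\Omega t_m^*$ is a unit times the product of the $4m$ pairwise non-proportional linear forms $j\theta\pm\sigma\pm\tau$, $1\le j\le m$. Also $\Omega\Delta_m$ is a power series, since $(q)_{2k}(qz,q/z)_kF_k$ is a Laurent polynomial for each $k$, and it is even in $\sigma$ and in $\tau$. By unique factorization, it suffices to show that $\nu\Delta_m$ vanishes on the planes $\sigma+\tau=j\theta$, $1\le j\le m$.

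On such a plane $yz=q^{-jn}$ and $y^nz^n=(q^{n^2})^{-j}$. We apply \eqref{eq:term} with $M=jn$, and its starred version with $M=j$. As $\zeta^{\binom{jn}2}=(-1)^{j(n-1)}$, we get
\[
1+\nu F_N=\eta\,\frac{\sinh(\tau/2)}{\sinh(\sigma/2)},\qquad
1+\nu^*F_m^*=\eta\,\frac{\sinh(n\tau/2)}{\sinh(n\sigma/2)},
\]
with the same factor $\eta=(-1)^{j-1}e^{nj^2\theta/2-nj\tau}$. The quotient of these two expressions is $\rho$. This proves \eqref{eq:integral}.

\subsection{Completion of the proof}

Let $\LL$ be the fraction field of $\K[[\sigma,\tau]]$. We now express $\Delta_m/t_m^*$ through one series in $\LL[[\theta,w]]$, by reading the sums backwards. We have $t_{k-1}/t_k=g(q^k)$, where
\[
g(X)=\frac{(q-X^2)(1-X^2)(1-Xz)(1-X/z)}{X^2\prod_{\pm,\pm}(1-Xy^{\pm1}z^{\pm1})}.
\]
Define
\[
W(X)=\sum_{j\ge0}f(Xq^{-j})\prod_{i=0}^{j-1}g(Xq^{-i}).
\]
For $X=e^{-w}$ all factors lie in $\LL[[\theta,w]]$, and $g(Xq^{-i})$ lies in the ideal $(\theta,w)$ when $n\mid i$. Thus $W(e^{-w})$ converges, and likewise so does $W^*(e^{-nw})$. Since $g(1)=0$ and $f(1)=1/\nu$, their values at $w=m\theta$ are
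\begin{equation}\label{eq:Wvalue}
\frac{1/\nu+F_N}{t_N}\qquad\text{and}\qquad\frac{1/\nu^*+F_m^*}{t_m^*}.
\end{equation}

It remains to interpolate $t_N/t_m^*$. The quotient $(qe^{-v})_n/(1-q^{n^2}e^{-nv})$ is a unit of $\K[[\theta,v]]$ and equals $1$ at $\theta=0$. Its logarithm $\phi(v)$ is therefore divisible by $\theta$. By Faulhaber's formula, $\theta^{l+1}\sum_{i<m}i^l$ is a homogeneous polynomial of degree $l+1$ in $m\theta$ and $\theta$, divisible by $m\theta$. Taylor's formula thus gives a series $\Psi(w,v)\in w\,\K[[\theta,w,v]]$ such that
\[
\Psi(m\theta,v)=\sum_{i=0}^{m-1}\phi(v+i\theta)=\log\frac{(qe^{-v})_{mn}}{\prod_{i=1}^m(1-q^{in^2}e^{-nv})}\qquad(m\ge0).
\]
Consequently $t_N/t_m^*=\Gamma(m\theta)$, where
\[
\Gamma(w)=\exp\Bigl(\sum_{\pm,\pm}\Psi(w,\pm\sigma\pm\tau)-\sum_\pm\Psi(w,\pm\tau)-\Psi(2w,0)\Bigr).
\]
Now set
\begin{equation}\label{eq:D}
D(w)=\Gamma(w)\,W(e^{-w})-\rho\frac{\nu^*}\nu\,W^*(e^{-nw}).
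\end{equation}
By \eqref{eq:Wvalue}, $D(m\theta)=\Delta_m/t_m^*$ for every $m\ge0$.

Write $D=\sum D_{i,l}w^i\theta^l$ with $D_{i,l}\in\LL$. By \eqref{eq:integral}, $\sum_{i=0}^rD_{i,r-i}m^i$ lies in $\K[[\sigma,\tau]]$ for all $m,r\ge0$. Inverting a Vandermonde matrix shows that each $D_{i,l}$ lies in $\K[[\sigma,\tau]]$. Being even in $\sigma$ and $\tau$, it lies in $\K[[\alpha,\beta]]$. Since $\Omega$ is invertible in $\K((\theta))[[\sigma,\tau]]$, the identity $\Delta_m=t_m^*D(m\theta)$ may be expanded in powers of $\alpha$ and $\beta$. Theorem~\ref{thm:exact} follows. \qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The linear term of \texorpdfstring{$D$}{D}}

The case $m=0$ of \eqref{eq:exact} gives $D(0)=(1-\rho)/\nu$. Hence
\[
D(w)\equiv\frac{1-\rho}\nu+D_1w\pmod{(\theta,w)^2}
\]
for some $D_1\in\K[[\alpha,\beta]]=\K[[\beta,\nu]]$. Below, $\mu,h_2,b_r,\xi$ are the constants of Section~2.3.

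\begin{lemma}\label{lem:D1}
Up to terms of degree at least $2$ in $\beta,\nu$,
\[
D_1=-2b_1+2b_2\nu-\Bigl(\frac{b_1+17b_2}2+\frac\xi4\Bigr)\beta .
\]
\end{lemma}

\begin{proof}
We expand each factor in \eqref{eq:D} modulo $(\theta,w)^2$. The quantities $u_k,s_k$ with $k<n$ are evaluated at $q=\zeta$.

First, $\Psi(w,v)\equiv w\phi_1(v)$, where $\phi_1=\partial_\theta\phi|_{\theta=0}$. With $a=e^{-v}$ and $\gamma=a+a^{-1}-2$,
\[
\phi_1(v)=\sum_{k=1}^{n-1}\Bigl(\frac kn-1\Bigr)\frac{a\zeta^k}{1-a\zeta^k},\qquad
\frac{a\zeta^k}{1-a\zeta^k}+\frac{\zeta^k/a}{1-\zeta^k/a}=\frac{2s_k}{1-\gamma u_k}-1.
\]
So $\phi_1(v)+\phi_1(-v)=\frac{n-1}2+\sum_{r\ge0}b_r\gamma^r$. Therefore $\Gamma\equiv1+\Gamma_1w$, where by \eqref{eq:gamma}
\begin{equation}\label{eq:Gamma1}
\begin{aligned}
\Gamma_1&=\sum_{r\ge1}b_r(\gamma_+^r+\gamma_-^r-\beta^r)\\
&=b_1(3\beta-2\nu+\beta^2-\beta\nu)+b_2(15\beta^2-16\beta\nu+2\nu^2)+(\text{degree}\ge3).
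\end{aligned}
\end{equation}

Second, $f(e^{-w})\equiv1/\nu-\beta w/\nu^2$. Since $g^*(e^{-nw})\in(\theta,w)^2$, we have
\[
W^*(e^{-nw})\equiv\frac1{\nu^*}-\frac{n\beta^*}{(\nu^*)^2}\,w.
\]

Third, $W(e^{-w})-f(e^{-w})$ is divisible by $w$, and at $w=\theta$ it equals $(1/\nu+F_{n-1})/t_n$. Put $\Pi=t_{n-1}/C_{n-1}(q)$. As $C_n(\zeta)=\frac12$, formula \eqref{eq:tf} shows that $\theta^2t_n/\Pi\to-\nu^2/(2\beta)$ when $\theta\to0$. Moreover, $F_{n-1}$ has at most a simple pole at $\theta=0$. Hence
\[
W(e^{-w})\equiv\frac1\nu-\frac{\beta(1+2T)}{\nu^2}\,w,\qquad T=\lim_{\theta\to0}\frac{\theta F_{n-1}}\Pi\in\K[[\beta,\nu]].
\]
Substituting these expansions into \eqref{eq:D}, we obtain
\begin{equation}\label{eq:D1}
\nu^2D_1=\nu\Gamma_1-\beta+n\rho\beta^*\frac\nu{\nu^*}-2\beta T.
\end{equation}

We need the last two terms modulo $\beta^2$. Let $Q_k(\nu)=\prod_{j\le k}(1+\nu u_j)$ and $Q=Q_{n-1}$. Factoring $y^n-1$ gives
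\begin{equation}\label{eq:Q}
\alpha^*=n^2\alpha\,Q(-\alpha),\quad\beta^*=n^2\beta\,Q(-\beta),\quad\text{where}\quad\log Q(\nu)=-\mu\nu-\frac{h_2}2\nu^2+\cdots.
\end{equation}
Thus $n\rho\beta^*\nu/\nu^*\equiv n\beta\,Q(\nu)^{-1/2}\pmod{\beta^2}$, and
\begin{equation}\label{eq:Qhalf}
[\nu^2]\,Q(\nu)^{-1/2}=\frac{h_2}4+\frac{\mu^2}8=\frac{\mu(7\mu+2)}{40}.
\end{equation}
For $z=1$ and $\theta\to0$ we have $\Pi\to Q^2$ and $\theta G_{j,n-1}(1)\to Q_{j-1}Q/(1-\zeta^j)$, while the terms $G_{i,0}(1)$ with $i<n$ have no pole. By \eqref{eq:WZ} and $Q=Q_{j-1}Q_{n-j}$,
\[
T|_{\beta=0}=\sum_{j=1}^{n-1}\frac1{(1-\zeta^j)Q_{n-j}(\nu)}=\sum_{k=1}^{n-1}\frac{1/2-s_k}{Q_k(\nu)}.
\]
The coefficient of $\nu^2$ here is the left side of \eqref{eq:triple}.

The coefficients of $\nu^2$ and $\nu^3$ in \eqref{eq:D1} are therefore $-2b_1$ and $2b_2$, and that of $\beta\nu^2$ is
\[
-b_1-16b_2+\frac{n\mu(7\mu+2)}{40}-2\Bigl(-\frac{b_1+15b_2}4+\frac\xi8+\frac{n\mu(7\mu+2)}{80}\Bigr)=-\frac{b_1+17b_2}2-\frac\xi4.\qedhere
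\]
\end{proof}

\subsection{Completion of the proof}

Write \eqref{eq:exact} as
\begin{equation}\label{eq:rewrite}
F_{mn}=\rho\frac{\nu^*}\nu F_m^*+\frac{\rho-1}\nu(1-t_m^*)+t_m^*\bigl(D(m\theta)-D(0)\bigr),
\end{equation}
and put $(\alpha,\beta)=(-\eps,2\eps)$. By \eqref{eq:line}, \eqref{eq:Q} and Lemma~\ref{lem:D1}, we have modulo $\eps^2$
\begin{gather*}
t_m^*\equiv C_m^*,\qquad F_m^*\equiv A_m^*+\frac{n^2(S_m^*+A_m^*)}{24}\eps,\qquad\rho\frac{\nu^*}\nu\equiv n^2\Bigl(1-\frac\mu2\eps\Bigr),\\
\frac{\rho-1}\nu\equiv-\frac\mu2+\frac{\mu(17\mu+2)}{40}\eps,\qquad D_1\equiv-2b_1-\Bigl(b_1+11b_2+\frac\xi2\Bigr)\eps.
\end{gather*}
Apply the functional $24[\eps^1]-[\eps^0]$ to \eqref{eq:rewrite}. The left side becomes $S_{mn}(q)$. On the right, $A_m^*$ has coefficient $n^4-12n^2\mu-n^2=0$, and $1-C_m^*$ has coefficient $17\mu(6\mu+1)/10=17(n^4-1)/240$. So we obtain \eqref{eq:defR} with
\[
R_{m,n}=\bigl(24[\eps^1]-[\eps^0]\bigr)\bigl(D(m\theta)-D(0)\bigr).
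\]
This proves (iii), since the $r$th difference annihilates $m^i$ for $i<r$. It also gives
\[
R_{m,n}\equiv-\bigl(22(b_1+12b_2)+12\xi\bigr)m\theta\pmod{\theta^2}.
\]
On the other hand, $\theta\equiv1-q^n\pmod{\theta^2}$, and differentiation in $\theta$ gives
\[
\sum_{k=1}^{n-1}\lambda_k(q)\equiv\frac{n^4-1}{120}-(b_1+12b_2)\theta\pmod{\theta^2}.
\]
This proves (i).

Finally, embed $\K$ in $\mathbb C$. For $0<k<n$, the number $s_k$ has real part zero and $u_k(\zeta)\le-\frac14$, so $\lambda_k(\zeta)>0$. Thus $22(b_1+12b_2)+12\xi$ has real part $12\xi>0$, and (ii) follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:two}]
None of the denominators in \eqref{eq:D} vanishes at $z=1$, so we may put $z=1$ there. Then $g(X)$ and $g^*(X)$ are divisible by $(1-X)^3$, and $f(e^{-w})\equiv1/\nu+w^2/\nu^2\pmod{w^3}$. With \eqref{eq:Q} we get
\[
D(w)-D(0)\equiv\frac{\Gamma(w)-1}\nu+\frac{1-Q(\nu)^{-1/2}}{\nu^2}\,w^2\pmod{(\theta,w)^3}.
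\]
By \eqref{eq:tf}, the coefficient of $\nu$ in $\Gamma(m\theta)=t_{mn}/t_m^*$ is
\[
2\,\frac{C_{mn}(q)}{C_m^*}\Bigl(\sum_{k=1}^{mn}u_k-n^2\sum_{k=1}^mu_k^*\Bigr).
\]
It is divisible by $\theta$, and $C_{mn}(q)/C_m^*\equiv1\pmod{\theta^2}$ because $\Gamma_1$ has no constant term. Take the coefficient of $\nu^0$ in \eqref{eq:rewrite}, and use \eqref{eq:Qhalf} and $(m\theta)^2\equiv(1-q^{mn})^2\pmod{\theta^3}$.
\end{proof}

\subsection{The limit \texorpdfstring{$q\to1$}{q to 1}}

We check that Theorem~\ref{thm:main}(i) implies \eqref{eq:sun2}. Let $m=1$ and $n=p>5$, and insert \eqref{eq:main} into \eqref{eq:defR}. Two terms must be rewritten modulo $\Phi_p(q)^2$ to remove $p$ from their denominators.

By \eqref{eq:J}, we may replace $\frac{12}p\sum_kk(p-k)\lambda_k$ by $24\sum_k(V_k^{(1)})^2+(p^4-1)/20$, with $V^{(1)}_k$ read as a function of $q$. Next, the coefficients in
\[
\frac{1-q^{p^2}}{p(1-q^p)}=\sum_{i=0}^{p-1}\frac1p\binom p{i+1}(q^p-1)^i
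\]
are integers for $i\le5$. So we may replace $p^4S_1(q^{p^2})$ by a Laurent polynomial in $1-q^p$ with $p$-integral coefficients and lowest term $108(1-q^p)^{-4}$.

Now multiply the difference of the two sides by $(1-q^p)^4$. The result is $a(q)/b(q)$ with $a,b\in\Z[q]$ and $p\nmid b(1)$. By Gauss's lemma, $\Phi_p(q)^6$ divides $a(q)$ in $\Z[q]$. Setting $q=1$ gives
\[
216p^4\sum_{k=1}^p\frac1{k^4\binom{2k}k}\equiv108+66p^4H^{(4)}_{p-1}\pmod{p^6},
\]
which is \eqref{eq:sun2}. In the same way, Corollary~\ref{cor:two} gives
\[
3\sum_{k=1}^p\frac1{k^2\binom{2k}k}\equiv\frac3{2p^2}+H^{(2)}_{p-1}\pmod{p^3}.
\]
This is \eqref{eq:tauraso}, because $\frac12\binom{2p}p=P_{p-1}(p)\equiv1-p^2H^{(2)}_{p-1}\pmod{p^5}$.

\section{Proof of Theorem~\ref{thm:weights}}

To allow arbitrary $m$, we argue directly over $\Z_p$, where $p>5$. Replace $y,z$ by $q^y,q^z$ and let $q\to1$. In this section $\nu$, $t_k$ and $F_N$ denote the limits of $\nu/(1-q)^2$, $t_k$ and $(1-q)^2F_N$. Thus $\nu=z^2-y^2$ and, with $K(k)=\prod_{\pm,\pm}(k\pm y\pm z)$,
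\begin{equation}\label{eq:classical}
t_k=\frac1{(2k)!}\prod_{j=1}^k\frac{K(j)}{j^2-z^2},\qquad d_k=\frac{3k^2+\nu}{K(k)}\,t_k,\qquad F_N(y,z)=\sum_{k=1}^Nd_k.
\end{equation}
These functions are even in $y$ and in $z$, and \eqref{eq:term} becomes
\begin{equation}\label{eq:term1}
1+\nu F_N=(-1)^{M-1}\frac zy\qquad\text{for }y+z=\pm M,\quad1\le M\le N.
\end{equation}
We shall use the two lines $(y,z)=(0,x)$ and $(y,z)=(2x/3,x/3)$. On both of them $t_k=P_k(x)/\binom{2k}k$, while $d_k$ equals
\[
\frac{(3k^2+x^2)P_{k-1}(x)}{k^2(k^2-x^2)\binom{2k}k}\qquad\text{and}\qquad\frac{3P_{k-1}(x)}{k^2\binom{2k}k},
\]
respectively. The first is the summand of Leshchiner's series \cite{Le}, which is also used in \cite{HP2,Hu}. Subtracting,
\begin{equation}\label{eq:twolines}
F_N(0,x)-F_N(2x/3,x/3)=4x^2U_N(x).
\end{equation}

\subsection{The sum of length \texorpdfstring{$p-1$}{p-1}}

The case $r=2$ of the next lemma is equivalent to \cite[Theorem~2]{Hu}, which is likewise proved by computing residues.

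\begin{lemma}\label{lem:residue}
For $1\le r\le(p-3)/2$,
\[
[x^{2r-2}]\,pU_{p-1}(x)\equiv-(1-4^{-r})\Bigl(r+\frac38(1-9^{-r})\Bigr)Z_r\pmod p.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:classical}, $pF_{p-1}$ is a polynomial in $y$ of degree at most $4p-6$, with coefficients in the localization of $\Z[z]$ at the ideal $(p)$. Put $\psi(y)=p+\nu\,pF_{p-1}$. For $1\le j\le p-1$, formula \eqref{eq:term1} gives
\[
\psi(j-z)=\frac{(-1)^{j-1}pz}{j-z},\qquad\psi(j-p-z)=\frac{(-1)^jpz}{j-p-z}.
\]
Hence $\psi(j-z)\equiv0$ and, by Taylor's formula, $\psi'(j-z)\equiv2(-1)^{j-1}z/(j-z)\pmod p$.

Over $\mathbb F_p(z)$, consider the proper rational function of $y$
\[
\frac{(1-z^{p-1})^2\;pF_{p-1}}{\bigl(1-(y+z)^{p-1}\bigr)^2\bigl(1-(y-z)^{p-1}\bigr)^2}.
\]
At $y=j-z$, the factor $1-(y+z)^{p-1}$ has a simple zero with derivative $1/j$, and
\[
1-(y-z)^{p-1}=-\frac{2z(1-z^{p-1})}{j-2z},\qquad\nu=-j(j-2z).
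\]
So the function has a simple pole there, with principal part
\[
\frac{(-1)^{j-1}}{2z}\,\chi\Bigl(\frac yj,\frac zj\Bigr),\qquad\text{where}\quad\chi(y,z)=\frac{1-2z}{(1-z)(1-y-z)}.
\]
The remaining poles are obtained by $z\mapsto-z$. Adding the principal parts, we find that modulo $p$ and terms of degree at least $p-1$ in $y,z$,
\[
pF_{p-1}\equiv\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}j\,\Theta\Bigl(\frac yj,\frac zj\Bigr),\qquad\Theta(y,z)=\frac{\chi(y,z)-\chi(y,-z)}{2z}.
\]
On our two lines,
\[
\chi(0,x)=\frac{1-2x}{(1-x)^2},\quad
\chi\Bigl(\frac{2x}3,\frac x3\Bigr)=\frac{1/2}{1-x}+\frac{1/2}{1-x/3},\quad
\chi\Bigl(\frac{2x}3,-\frac x3\Bigr)=\frac{1+2x/3}{1-x^2/9}.
\]
Thus $[x^{2r}]\Theta(0,x)=-2r$ and $[x^{2r}]\Theta(2x/3,x/3)=\frac34(1-9^{-r})$. The lemma now follows from \eqref{eq:twolines} and \eqref{eq:alt}.
\end{proof}

\subsection{Completion of the proof}

Let $N=mp$, and put
\[
\tilde t_m=t_m(y/p,z/p)=\frac1{p^{2m}(2m)!}\prod_{j=1}^m\frac{K(jp)}{j^2p^2-z^2},\qquad
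J_m=\frac{F_N(y,z)-p^{-2}F_m(y/p,z/p)}{\tilde t_m}.
\]
Multiplying the numerator of $J_m$ by $(2N)!\prod_{k\le N}(k^2-z^2)$ gives an element of $\Z[y,z]$. Since $p$ is odd, \eqref{eq:term1} shows that this polynomial vanishes on the lines $\pm y\pm z=jp$, $1\le j\le m$. It is therefore divisible by $\prod_{j\le m}K(jp)$. As $(2N)!/(p^{2m}(2m)!)$ is prime to $p$, we conclude that
\[
J_m\in\Z_p[[y,z]].
\]

The quotient $\Lambda=t_N/\tilde t_m$ is a unit of this ring. Separating the terms with $N-p<k\le N$, we obtain
\begin{multline*}
K(N)J_m=2N(2N-p)(N^2-z^2)J_{m-1}+(3N^2+\nu)(\Lambda-1)\\
+2N(2N-1)(N^2-z^2)\,\Lambda\sum_{j=1}^{p-1}\frac{d_{N-j}}{t_{N-1}}.
\end{multline*}
The last sum is built from the ratios $t_{k-1}/t_k=2k(2k-1)(k^2-z^2)/K(k)$ and $d_k/t_k$ with $p\nmid k$. Hence it lies in $\Z_p[[y,z]]$, and modulo $p$ it equals its value for $m=1$, which is $F_{p-1}/t_{p-1}$. Since $K(N)\equiv\nu^2\pmod{N^2}$, it follows that
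\[
\nu^2J_m\equiv\nu(\Lambda-1)+2Nz^2\Lambda\,\frac{F_{p-1}}{t_{p-1}}\pmod{Np}.
\]

Restrict this to each of the two lines and cancel $x^2$. On both lines $\Lambda$ is the left side of Lemma~\ref{lem:product}. Also $F_{p-1}/t_{p-1}\equiv-pF_{p-1}$ modulo $(p,x^{p-1})$, because $\binom{2p-2}{p-1}\equiv-p\pmod{p^2}$ and $P_{p-1}(x)\equiv(1-x^{p-1})^2\pmod p$. So, modulo $(Np,x^{p-1})$,
\begin{align*}
x^2J_m(0,x)&\equiv(\Lambda-1)-2N\cdot pF_{p-1}(0,x),\\
x^2J_m(2x/3,x/3)&\equiv-3(\Lambda-1)-2N\cdot pF_{p-1}(2x/3,x/3).
\end{align*}
Subtracting and using \eqref{eq:twolines}, we arrive at
\[
x^4\,\frac{\binom{2m}m}{P_m(x/p)}\left(U_N(x)-\frac{U_m(x/p)}{p^4}\right)\equiv(\Lambda-1)-2Nx^2\cdot pU_{p-1}(x)\pmod{(Np,\,x^{p-1})}.
\]
By Lemmas~\ref{lem:product} and~\ref{lem:residue}, the coefficient of $x^{2r}$ on the right is $\kappa_rNZ_r$ modulo $Np$ whenever $2\le2r\le p-3$. This is the first assertion of Theorem~\ref{thm:weights}, and the second is the case $r=2$, where $\kappa_2=22/9$. \qed

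\end{document}
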